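\documentclass{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\Si}{S^2_{\infty}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Uniform 1-cochains, Medians and Genuine Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coskunuzer's theorem that a uniform 1-cochain on an atoroidal 3-manifold induces two transverse genuine laminations which collapse to a topological pseudo-Anosov flow. The cochain determines two locally connected trees in the sphere at infinity. Taking medians in both trees produces the orbit space of the flow. Transverse orientability is not needed.
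\end{abstract}

\maketitle

\section{Introduction}

In [Co], Coskunuzer obtained genuine laminations and a topological pseudo-Anosov flow from a transversely orientable uniform 1-cochain. His proof starts from Calegari's coarse pseudo-Anosov package [Ca1], and uses least area planes and dynamic pairs of branched surfaces. Recently, Calegari and Loukidou [CL1, CL2] obtained the flow on a closed hyperbolic 3-manifold, without transverse orientability, from their theory of zippers and CaTherine wheels.

Here we argue directly from the definition of the cochain. Remove from the sphere at infinity the points where the cochain tends to $-\infty$. What remains is a locally connected tree, and the opposite sign gives a second tree. The points common to both trees are circularly ordered, so each point of $\hyp^2$ defines a visual measure on them. This measure has one median in each tree. The geodesics joining the two medians are the flow lines.

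\subsection{Definitions:}
Throughout, $M$ is a closed connected 3-manifold, possibly nonorientable, and $G=\pi_1(M)$. We call $M$ {\it atoroidal} if $\pi_2(M)=0$ and $G$ contains no $\BZ^2$. The condition on $\pi_2$ only rules out trivial exceptions such as $S^2\times S^1$; see Section 7.

\begin{defn}
A {\it uniform 1-cochain} on $M$ is a nonzero function $s:G\to\BR$ such that, for some constant $C$,
\begin{itemize}
\item $s$ is constant on conjugacy classes, and $s(g^n)=ns(g)$ for $g\in G$, $n\in\BZ$;
\item $|s(gh)-s(g)-s(h)|\le C$ for $g,h\in G$;
\item for some $t>C$, the set $L_t=\{g: |s(g)|\le t\}$ is coarsely connected and coarsely simply connected in a word metric.
\end{itemize}
\end{defn}

The requirements $s\ne0$ and $t>C$ spell out the convention of [Ca1], implicit in [Co], that $L_t$ is a coarse level set of an unbounded cochain. The choice of $t>C$ is immaterial. Indeed, given $t'>t$, choose finitely many $h_i$ such that every number in $s(L_{t'})$ is within $t-C$ of some $s(h_i)$. Then $L_t\subset L_{t'}\subset\bigcup_i L_th_i$.

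\begin{defn}
An essential lamination [GO] is {\it genuine} if some complementary region is not an $I$-bundle. A {\it topological pseudo-Anosov flow} is meant in Mosher's sense [Mo], which includes the existence of weak stable and unstable singular foliations and of a Markov partition.
\end{defn}

\noindent\textbf{Notation:}
An atoroidal $M$ with a uniform 1-cochain is hyperbolic (Section 2). We write $M=\hyp^3/G$, and identify $\Si=\partial\hyp^3$ with the boundary of the Cayley graph $\Gamma$ of a finite generating set. Extend $s$ affinely over the edges of $\Gamma$, and put
\[
Z^\pm=\{\xi\in\Si : s\to\pm\infty\text{ along geodesic rays of $\Gamma$ ending at }\xi\}.
\]
The space of oriented geodesics of $\hyp^3$ is $\mathcal G=\{(a,b)\in\Si\times\Si: a\ne b\}$.

\subsection{Main Results:}
The following statement contains Theorem A of [Co].

\begin{thmA}
A uniform 1-cochain on an atoroidal 3-manifold $M$ induces a pair of transverse genuine laminations of $M$. They collapse to the weak stable and unstable foliations of a topological pseudo-Anosov flow on $M$.
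\end{thmA}

\noindent\textbf{Outline of the Proof:}
\begin{enumerate}
\item We push $\Gamma$ to infinity in the direction of increasing or decreasing $s$. This shows that the sets $T^\pm=\Si-Z^\mp$ are locally connected trees (Section 3).
\item Any two points of $W=T^+\cap T^-$ lie on a Jordan curve made of one arc from each tree. Measuring the disks that these curves bound places $W$ in a circle (Section 4).
\item The medians of the visual measures define a proper map $\hyp^2\to\mathcal G$ with convex fibers. Its image is a $G$-invariant plane (Section 5).
\item The geodesic flow over this plane is an expansive flow on $M$. We split its foliations to get the laminations (Section 6).
\end{enumerate}

Step 3 also describes the flow lines explicitly in terms of $s$.

\begin{thmB}
Let $P$ be the set of pairs $(a,b)\in Z^-\times Z^+$ such that some Jordan curve in $Z^-\cup\{b\}$ passes through $a$ and $b$. Then $P$ is a closed $G$-invariant subset of $\mathcal G$ homeomorphic to $\BR^2$.
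\end{thmB}

\subsection{Attribution:}
The idea of attaching to $s$ two disjoint, invariant, path connected subsets of $\Si$ is due to Calegari and Loukidou, and Lemma \ref{push} is a version of their construction [CL1, Theorem 4.10]. Realizing the flow inside the unit tangent bundle also follows them [CL2]. Collapsing intersections of convex sets in a disk to obtain an orbit space is the method of Frankel and Landry [FL], with roots in Cannon and Thurston [CT]. Local connectivity plays the part here that ``short hair'' plays for Calegari and Gwynne [CG]. Our circle coordinate imitates the usual parametrization of a space-filling curve by area, and our median map is modeled on the barycentric extension of Douady and Earle [DE]. No result is assumed from these constructions.

\section{Preliminaries}

Besides the Jordan curve theorem and basic facts on Gromov hyperbolic spaces [BH], we use four standard theorems. None of them concerns cochains.

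\begin{itemize}
\item[(H)] {\it Hyperbolization and rigidity} (Thurston and Perelman, see [BB] and, for the nonorientable case, [DL]; Mostow [Ms]). A closed atoroidal 3-manifold with infinite fundamental group is hyperbolic. Every isomorphism between the fundamental groups of two such manifolds is induced by a homeomorphism.

\item[(M)] {\it Moore's theorem} [Mr]. Let $\Phi$ be a proper continuous map from $\BR^2$ to a locally compact metric space. If its nonempty fibers are connected and do not separate $\BR^2$, then its image is closed and homeomorphic to $\BR^2$.

\item[(E)] {\it Expansive flows} ([IM], [Ok]; for Markov partitions [Br], [Ia]; see also [FL, Proposition 14.16]). A continuous expansive flow without fixed points on a closed 3-manifold is topological pseudo-Anosov. Its two singular foliations are given locally by the local weak stable and unstable sets. They are nonsingular and transverse outside finitely many closed orbits, along each of which they have at least three prongs.

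\item[(S)] {\it Splitting} ([GO], [Mo]; see [Ca2, Chapter 6]). Splitting open the singular leaves of the two foliations of a topological pseudo-Anosov flow gives two transverse essential laminations, which collapse back to the foliations. An orbit with $k\ge3$ prongs gives each lamination a complementary region which is a bundle over $S^1$ with fiber an ideal $k$-gon.
\end{itemize}

From now on $M$ is atoroidal and $s$ is a uniform 1-cochain. Since $s$ is unbounded, $G$ is infinite and (H) applies. The function $s$ is $\lambda$-Lipschitz on $\Gamma$ for some $\lambda$, and
\[
|s(gx)-s(g)-s(x)|\le C\qquad(g\in G,\ x\in\Gamma).
\]
By the Morse lemma, membership of $\xi$ in $Z^\pm$ can be tested on any one quasigeodesic ray ending at $\xi$. So $Z^+$ and $Z^-$ are disjoint and $G$-invariant. Replacing $s$ by $-s$ exchanges them, and we will prove symmetric statements for one sign only.

\subsection{Earlier constructions:}
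The basic examples of uniform 1-cochains come from fibrations over $S^1$ and from Thurston's slitherings [Th]. For a general cochain, Calegari [Ca1] compares the level sets with $\hyp^2$ and builds invariant laminations of their ideal circle. This is the input to [Co].

The closest work to ours is [CL2]. There the flow comes from combining [CL1, Theorem 4.10] with [CL2, Theorems 6.26, 6.24 and 6.19]. One passes from the cochain to a zipper, from the zipper to a sphere-filling curve with its two laminar relations, and from these to the flow. On the way one has to show that the zipper branches on both sides of every arc and that its rays land. That theory, which also draws on work of Kim [Ki], treats all invariant zippers and proves much more than Theorem A.

Two observations let us bypass it. First, the trees that come from a cochain are locally connected as subspaces of $\Si$, for the simple reason given in Lemma \ref{retract}. Second, in such trees the medians give the orbit space at once. We need no minimal subtrees, spaces of ends, laminar relations, or analysis of how individual group elements act. In fact the group plays no part in Sections 4 and 5, apart from the evident invariance of $P$.

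\section{Assigning Trees at Infinity}

Put $T^\pm=\Si-Z^\mp$ and $W=T^+\cap T^-$. Thus $\Si$ is the disjoint union of $Z^-$, $W$ and $Z^+$, and $T^\pm=W\cup Z^\pm$. We study $T^+$ by mapping $\Gamma$ into it.

\begin{lem}\label{push}
There are a continuous map $\rho:\Gamma\to\Gamma$ and a constant $R$ such that $d(x,\rho x)\le R$ and $s(\rho x)\ge s(x)+1$ for all $x\in\Gamma$.
\end{lem}

\begin{proof}
Take $t>C$ so large that $L_t$ contains the generators. By coarse connectivity, there is $t'$ such that any two points of $L_t$ are joined by a path in $\Gamma$ on which $|s|\le t'$. Choose $\alpha\in G$ with $s(\alpha)\ge t+t'+3C+1$. For each generator $\sigma$ we have $\alpha^{-1}\sigma\alpha\in L_t$, so there is a path $\beta_\sigma$ from $1$ to $\alpha^{-1}\sigma\alpha$ on which $|s|\le t'$.

Let $\rho$ send each vertex $g$ to $g\alpha$, and the edge from $g$ to $g\sigma$ to the path $g\alpha\beta_\sigma$ from $g\alpha$ to $g\sigma\alpha$. There are finitely many $\beta_\sigma$, so $\rho$ moves points a bounded distance. On the edge we have $s\le s(g)+t+C$, and on its image $s\ge s(g)+s(\alpha)-t'-2C$.
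\end{proof}

It follows that $|m-n|/\lambda\le d(\rho^mx,\rho^nx)\le R|m-n|$. So the orbits of $\rho$ are uniform quasigeodesic rays, and we can define
\[
u:\Gamma\to Z^+,\qquad u(x)=\lim_{n\to\infty}\rho^nx.
\]
The convergence in $\Gamma\cup\Si$ is uniform on bounded sets, so $u$ is continuous. In particular $Z^+$ is nonempty. Since $G$ acts minimally on $\Si$, the set $Z^+$ is dense, and so is $Z^-$.

\begin{lem}\label{retract}
If $x_n\in\Gamma$ converges to $\xi\in T^+$, then $u(x_n)\to\xi$.
\end{lem}

\begin{proof}
Otherwise we may assume that $u(x_n)\to\eta\ne\xi$. Then the geodesics from $x_n$ to $u(x_n)$ all meet one bounded set. By the Morse lemma, there are $k_n\to\infty$ such that the points $y_n=\rho^{k_n}x_n$ stay bounded. Read the orbits backwards: the sequences
\[
j\mapsto\rho^{k_n-j}x_n\qquad(0\le j\le k_n)
\]
are uniform quasigeodesics from $y_n$ to $x_n$, and $s\le s(y_n)-j$ at the $j$th term. A subsequence converges to a quasigeodesic ray ending at $\xi$ along which $s\to-\infty$. Hence $\xi\in Z^-$, a contradiction.
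\end{proof}

\begin{thm}\label{trees}
Give $T^\pm$ the subspace topology.
\begin{enumerate}
\item $T^\pm$ is locally path connected.
\item Distinct points $x,y\in T^\pm$ are joined by a unique arc $[x,y]^\pm$ in $T^\pm$, and its interior lies in $Z^\pm$.
\item $W$ carries a Borel probability measure $\mu$ without atoms such that $\mu(W\cap O)>0$ for every nonempty open $O\subset\Si$. In particular, $W$ is dense.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma$ be a geodesic line of $\Gamma$ with endpoints $x,y\in T^+$. By Lemma \ref{retract}, $u\circ\gamma$ extends to a path from $x$ to $y$ in $Z^+\cup\{x,y\}$. This path contains an arc from $x$ to $y$. If $y$ is close to $x$, then all of $\gamma$ is close to $x$ in $\Gamma\cup\Si$, so the whole path is close to $x$, again by Lemma \ref{retract}. This proves (1), and the existence of an arc with interior in $Z^+$.

By symmetry $Z^-$ is path connected. It is also dense, so it meets every Jordan curve. Hence $T^+$ contains no Jordan curve, and arcs in $T^+$ are unique.

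For (3), consider the endpoints of the geodesic rays from $1$ on which $\pm s$ somewhere exceeds $k$. Let $O_k^\pm$ be the interior of this set. Rays with nearby endpoints fellow travel for a long time, so $O_k^\pm$ contains $Z^\pm$ and is dense. If $\xi\in Z^\mp$, then $\pm s$ is bounded above on the union of the rays from $1$ to $\xi$. So the dense $G_\delta$ set $\bigcap_k(O_k^+\cap O_k^-)$ lies in $W$. Therefore each member of a countable basis of $\Si$ contains a Cantor subset of $W$. Put an atomless probability measure on each of these Cantor sets, and sum them with weights $2^{-i}$, $i\ge1$.
\end{proof}

We record some consequences, stated for $T^+$. No point of $W$ is interior to an arc of $T^+$, so any three points of $W$ are the tips of a tripod in $T^+$. A {\it branch} at $b\in T^+$ is a component of $T^+-\{b\}$. Branches are open in $T^+$ and path connected. Two points lie in different branches at $b$ exactly when $b$ is interior to the arc joining them. The complement of a branch is path connected, since it contains the arc from each of its points to $b$.

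For a measure on $W$ and a set $E\subset\Si$, the measure of $E$ will mean that of $W\cap E$.

\section{Ordering the Common Points}

Next we place $W$ in a circle. For distinct $x,y\in W$, let $J(x,y)$ be the curve that runs from $x$ to $y$ in $T^+$ and returns in $T^-$. By Theorem \ref{trees} it is a Jordan curve, and
\[
J(x,y)\cap T^\pm=[x,y]^\pm,\qquad J(x,y)\cap W=\{x,y\}.
\]
Let $D(x,y)$ be the open disk on its left. The disk on its right is $D(y,x)$.

\begin{lem}\label{circle}
There is an injection $\theta:W\to S^1=\BR/\BZ$ such that a point $z\in W$ lies in $D(x,y)$ if and only if $\theta z$ lies in the positively oriented open arc $(\theta x,\theta y)$. Its image is dense, and $\theta_*\mu$ is Lebesgue measure.
\end{lem}

\begin{proof}
Let $x,y,z\in W$ be distinct, and let $\Theta$ be the union of the two tripods they span. This finite graph is $\mu$-null and nowhere dense. As 1-cycles on $\Theta$ we have $J(x,z)+J(z,y)=J(x,y)$. Taking winding numbers, we see that
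\[
\kappa=\one_{D(x,z)}+\one_{D(z,y)}-\one_{D(x,y)}
\]
is constant on $\Si-\Theta$. Near $z$ the last term is constant, hence so is the sum of the first two. The first takes both values $0$ and $1$ there, so this sum equals $1$. Thus $\kappa=0$ if $z\in D(x,y)$, and $\kappa=1$ otherwise.

Put $A(x,y)=\mu(D(x,y))\in(0,1)$. Then $A(x,y)+A(y,x)=1$, and integration gives
\[
A(x,z)+A(z,y)=A(x,y)+\kappa .
\]
Fix $x_0\in W$, and set $\theta x_0=0$ and $\theta x=A(x_0,x)$ for $x\neq x_0$. Then $\theta y-\theta x\equiv A(x,y)$ modulo $1$. So $\theta$ is injective, and $A(x,y)$ is the length of $(\theta x,\theta y)$. The last display now says that $\kappa=0$ exactly when $\theta z\in(\theta x,\theta y)$.

We have shown that if an open arc has its endpoints in $\theta W$, then the measure of its preimage is its length. Suppose $I$ is a component of $S^1-\overline{\theta W}$. Approximating $I$ from outside by such arcs gives $\mu(\theta^{-1}\overline I)>0$. This is impossible, as $\theta^{-1}\overline I$ has at most two points. So $\theta W$ is dense, and it follows that $\theta_*\mu$ is Lebesgue measure.
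\end{proof}

In particular, for distinct $x,y,z,z'\in W$, the curve $J(x,y)$ separates $z$ from $z'$ if and only if the pairs $\{\theta x,\theta y\}$ and $\{\theta z,\theta z'\}$ are linked. This condition is symmetric in the two pairs.

\begin{lem}\label{arcs}
Suppose $b\in T^\pm$ has at least two branches. Then to the branches $B$ at $b$ correspond pairwise disjoint open arcs $I_B\subset S^1$, such that $\theta(W\cap B)$ and $\theta W\cap I_B$ differ at most by endpoints of $I_B$.
\end{lem}

\begin{proof}
If $x,y\in W\cap B$, then $J(x,y)$ misses the connected set $T^\pm-B$. So no pair in $\theta(W\cap B)$ links a pair in $\theta(W-B)$. Both sets are infinite. Cut the circle at a point of the second, and let $I_B$ be the open interval between the infimum and the supremum of the first. It contains no point of the second set. The arcs $I_B$ are disjoint because $\theta W$ is dense.
\end{proof}

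\begin{lem}\label{shrink}
Let $I_k=(\theta x_k,\theta y_k)$ be nested arcs containing $\tau\in S^1$, with lengths tending to $0$. Then the closed disks $\overline{D(x_k,y_k)}$ decrease to a single point.
\end{lem}

\begin{proof}
The $k$th disk is the closure of $\theta^{-1}I_k$. So the disks are nested, and their intersection $K$ is a nonempty continuum. It suffices to show that $K$ has at most one point in each of $T^+$ and $T^-$.

Suppose $\xi,\xi'\in K\cap T^+$ are distinct, and let $\eta$ be interior to $[\xi,\xi']^+$. Choose disjoint path connected open neighborhoods $U,U',V$ of $\xi,\xi',\eta$ in $T^+$, and points $x\in W\cap U$, $y\in W\cap U'$. These points lie in different branches at $\eta$, so $\eta\in J(x,y)$. Hence $V$ contains points $z,z'\in W$ on opposite sides of $J(x,y)$, and we can take $\theta z,\theta z'\ne\tau$.

By the symmetry of linking, $J(z,z')$ separates $x$ from $y$. It meets $T^+$ only in $[z,z']^+\subset V$, so it misses $U$ and $U'$. Therefore it separates $\xi$ from $\xi'$. But for large $k$ the arc $I_k$ misses $\theta z$ and $\theta z'$, so $\theta^{-1}I_k$ lies on one side of $J(z,z')$. Then $K$ lies in the closure of that side, a contradiction.
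\end{proof}

\section{The Plane of Medians}

We now construct the orbit space. Regard $S^1$ as the boundary of the Poincar\'e disk $\hyp^2$. For $p\in\hyp^2$, let $\nu_p$ be the measure on $W$ whose density at $w$, with respect to $\mu$, is the Poisson kernel at $(p,\theta w)$. It has the same null sets as $\mu$, and $\nu_p(E)$ is continuous in $p$ for each Borel set $E$. By Lemma \ref{circle}, $\theta_*\nu_p$ is the visual probability measure at $p$. So if $E$ is a disk $D(x,y)$, or a branch as in Lemma \ref{arcs}, then
\[
H(E)=\{p\in\hyp^2:\nu_p(E)>1/2\}
\]
is the open half-plane facing the corresponding arc of $S^1$.

\begin{defn}
A point $b\in T^\pm$ is a {\it median} of $\nu_p$ in $T^\pm$ if $\nu_p(B)\le1/2$ for every branch $B$ at $b$.
\end{defn}

Since $\nu_p$ has no atoms, a median has at least two branches, and so lies in $Z^\pm$. The definition also gives the following principle.
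\begin{equation}\label{majority}
\text{A connected set $E\subset T^\pm$ with $\nu_p(E)>1/2$ contains every median in $T^\pm$.}
\end{equation}

\begin{lem}\label{median}
The measure $\nu_p$ has a unique median $m^\pm(p)$ in $T^\pm$, and the maps $m^\pm:\hyp^2\to Z^\pm$ are continuous.
\end{lem}

\begin{proof}
{\it Uniqueness.} For distinct $b,b'\in T^+$, let $B(b,b')$ be the branch at $b$ containing $b'$. The open sets $B(b,b')$ and $B(b',b)$ cover $T^+$, and both contain the interior of $[b,b']^+$. Nonempty open subsets of $T^+$ have positive measure, so
\begin{equation}\label{overlap}
\nu_p(B(b,b'))+\nu_p(B(b',b))>1 .
\end{equation}
Hence $b$ and $b'$ are not both medians.

{\it Existence.} Choose $x,y,z\in W$, in positive cyclic order, such that $p$ is interior to the ideal triangle $\Delta$ with vertices $\theta x,\theta y,\theta z$. The disks $D(x,y)$, $D(y,z)$, $D(z,x)$ cover $W-\{x,y,z\}$, and each has $\nu_p$-measure less than $1/2$. Let $Y\subset T^+$ be the tripod spanned by $x,y,z$. Let $r:T^+\to Y$ be the retraction sending $\xi$ to the first point of $Y$ on $[\xi,x]^+$.

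There is $b\in Y$ such that each component of $Y-\{b\}$ has $r_*\nu_p$-measure at most $1/2$. Indeed, the center works unless one leg has measure greater than $1/2$, and then an ordinary median along that leg works. A branch at $b$ which meets $Y$ is the preimage under $r$ of a component of $Y-\{b\}$. A branch which misses $Y$ misses the boundaries of the three disks and contains a point of $W$, so it lies in one of the disks. Thus $b$ is a median.

{\it Continuity.} We have shown that $m^+$ maps the interior of $\Delta$ into the compact set $Y$. So if $m^+$ is discontinuous at $p$, there are $p_n\to p$ with $m^+(p_n)\to b'\in Y$, where $b'\ne b=m^+(p)$. Let $q$ be interior to $[b,b']^+$. By (\ref{overlap}) we have $\nu_p(B(q,b))>1/2$, and the same holds for $\nu_{p_n}$ when $n$ is large. Then $m^+(p_n)\in B(q,b)$ by (\ref{majority}). But $B(q,b')$ is a neighborhood of $b'$ disjoint from $B(q,b)$, a contradiction.
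\end{proof}

\begin{lem}\label{limits}
If $p\in H(D(x,y))$, then $m^\pm(p)\in\overline{D(x,y)}$. As $p$ tends to a point $\tau\in S^1$, the two medians converge to a common limit, which is $w$ if $\tau=\theta w$.
\end{lem}

\begin{proof}
The arc in $T^\pm$ from a point of $D(x,y)\cap T^\pm$ to $x$ stays in $D(x,y)$ until it meets $[x,y]^\pm$. So $\overline{D(x,y)}\cap T^\pm$ is connected, and (\ref{majority}) gives the first claim. Now take arcs $I_k$ about $\tau$ as in Lemma \ref{shrink}. For each $k$, all points $p$ close enough to $\tau$ lie in $H(D(x_k,y_k))$. So both medians converge to the point given by that lemma. If $\tau=\theta w$, then $w$ lies in every $D(x_k,y_k)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The set $P$ is $G$-invariant because $Z^\pm$ are. Since $Z^-\cap Z^+=\emptyset$, we have a continuous map
\[
\Phi=(m^-,m^+):\hyp^2\to\mathcal G .
\]
We show in three steps that its image is a closed plane and equals $P$.

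\smallskip
(1) {\it The image is closed and homeomorphic to $\BR^2$.}
By Lemma \ref{limits}, $\Phi(p)$ approaches the diagonal of $\Si\times\Si$ as $p\to S^1$. So $\Phi$ is proper. By the definition of a median, the fiber of $m^\pm$ over one of its values $b$ is
\[
F(b)=\hyp^2-\bigcup_B H(B),
\]
where $B$ runs over the branches at $b$. This set is convex. So the fibers of $\Phi$ are compact and convex, and (M) applies.

\smallskip
(2) {\it The image lies in $P$.}
Let $(a,b)$ be a value of $\Phi$. The open half-planes removed to form $F(b)$ are pairwise disjoint, so $F(b)$ contains their boundary geodesics. The same holds for $F(a)$, which is therefore unbounded. As $F(a)\cap F(b)$ is compact and nonempty, the convex set $F(a)$ meets both $F(b)$ and one of the half-planes complementary to $F(b)$. So it meets the boundary geodesic $\ell\subset F(b)$ of that half-plane.

On $\ell$ we have $m^+=b$, so $m^-\to b$ at both ends of $\ell$, by Lemma \ref{limits}. Thus $m^-$ extends to a continuous map from the circle $\ell\cup\{\infty\}$ to $Z^-\cup\{b\}$. Its fibers are connected, by convexity, and its image contains $a$ and $b$. A nonconstant map of a circle with connected fibers has a Jordan curve as its image. Hence $(a,b)\in P$.

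\smallskip
(3) {\it The image contains $P$.}
Let $(a,b)\in P$, with Jordan curve $\Sigma$. Let $U$ be any path connected open neighborhood of $a$ in $T^-$. Choose $x,y\in W\cap U$ on opposite sides of $\Sigma$. As $p$ runs along the geodesic from $\theta x$ to $\theta y$, the point $m^+(p)$ runs from $x$ to $y$, by Lemma \ref{limits}. It must meet $\Sigma$, and $\Sigma\cap T^+=\{b\}$. So $m^+(p)=b$ for some $p$ on this geodesic.

This $p$ lies in the closures of both $H(D(x,y))$ and $H(D(y,x))$. By Lemma \ref{limits} and continuity,
\[
m^-(p)\in J(x,y)\cap T^-=[x,y]^-\subset U .
\]
So the image of $\Phi$ meets $U\times\{b\}$ for every such $U$. Being closed, it contains $(a,b)$.
\end{proof}

\section{Pseudo-Anosov Flows and Genuine Laminations}

It remains to pass from the plane $P$ to the manifold. Let $\tilde N\subset T^1\hyp^3$ be the set of unit vectors tangent to the oriented geodesics in $P$. Put $N=\tilde N/G\subset T^1M$. This set is invariant under the geodesic flow, and it is determined by $s$.

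\begin{thm}\label{flow}
The space $N$ is homeomorphic to $M$. The geodesic flow restricts to a topological pseudo-Anosov flow on $N$, which has at least one singular orbit.
\end{thm}

\begin{proof}
The Hopf coordinates $T^1\hyp^3\cong\mathcal G\times\BR$ identify $\tilde N$ with $P\times\BR$. By Theorem B, $\tilde N$ is closed and homeomorphic to $\BR^3$. The action of $G$ on $T^1\hyp^3$ is free, properly discontinuous and cocompact. So $N$ is a closed aspherical 3-manifold with fundamental group $G$, and $N\cong M$ by (H).

The geodesic flow on $T^1M$ is Anosov, so it is expansive and has no fixed points. Both properties pass to the compact invariant set $N$. By (E), the restricted flow is topological pseudo-Anosov.

Let $b$ be the center of a tripod in $T^+$, so that $b$ has at least three branches. Each branch $B$ at $b$ contains the nonempty set $m^+(H(B))$, by (\ref{majority}). Since $\hyp^2$ is connected, $b$ is also a value of $m^+$. Let $e:\tilde N\to T^+$ send a vector to the forward endpoint of its geodesic. Then
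\[
S=e^{-1}(b)\cong\Phi(F(b))\times\BR
\]
is closed and connected. Its complement in $\tilde N$ is the disjoint union of the nonempty open sets $e^{-1}(B)$, so it has at least three components.

Two nearby vectors lie in the same local weak stable set of the geodesic flow exactly when they have the same forward endpoint. So near each of its points, $S$ coincides with the local weak stable set of that point in $\tilde N$. If there were no singular orbit, then by (E) the set $S$ would be a connected, properly embedded, locally flat surface in $\tilde N\cong\BR^3$. Such a surface has at most two complementary components, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Transport the flow of Theorem \ref{flow} to $M$, by a homeomorphism inducing the identity of $G$. By (S), splitting its singular leaves gives transverse essential laminations $\Lambda^+$ and $\Lambda^-$, which collapse to its weak stable and unstable foliations. There is a singular orbit, so each lamination has a complementary region which is an ideal $k$-gon bundle with $k\ge3$. The universal cover of this region has $k$ boundary planes, whereas that of an $I$-bundle has two. So both laminations are genuine.
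\end{proof}

\section{Concluding Remarks}

The laminations are induced by $s$ in the same sense as in [Co]. There, each leaf $l$ of Calegari's laminations gives a circle in $\Si$, namely the limit set of $l\times\BR$ in the model $\hyp^2\times\BR$ of $\tilde M$. The vertical lines over $l$ share one endpoint, and their other endpoints make up the rest of the circle. Along each of these lines $s$ runs from $-\infty$ to $+\infty$. So the circle is a Jordan curve as in Theorem B, for $s$ or for $-s$. Where [Co] spans it by least area planes, we span it by the geodesics joining its exceptional point to its other points. These are flow lines in a single weak stable or unstable leaf.

The assumption $\pi_2(M)=0$ is automatic unless $G$ is virtually cyclic, in which case $M$ has no essential lamination [GO]. To see this, note that Lemma \ref{push} does not use hyperbolicity, and fix a ball $Q\subset\Gamma$. Two points where $s$ is large enough can be joined outside $Q$: follow their $\rho$-orbits for $n$ steps, with $n$ large, and close up with the image under $\rho^n$ of a path between them. The same holds where $-s$ is large enough. Any other point far from $Q$ reaches large values of $s$ in a bounded number of steps, without meeting $Q$. So $G$ has at most two ends. If it has one end, then $\pi_2(M)\cong H_2(\tilde M)\cong H^1_c(\tilde M)=0$.

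Finally, uniformity was used only in Lemma \ref{push}, and only through coarse connectivity. As in [CL2], neither coarse simple connectivity nor transverse orientability is needed. Unlike [Co], we do rely on hyperbolization. It supplies the sphere at infinity and the geodesic flow, and it identifies $N$ with $M$.

\end{document}
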